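# Network evolution with aging

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the aging model of Dorogovtsev and Mendes, each new vertex of a growing tree attaches to an existing vertex with probability proportional to $\text{degree}\times\text{age}^{-\alpha}$. Its phase diagram was predicted in 2000 from a mean-field ansatz. We prove that the tree has a local limit for every real $\alpha$. For $\alpha<1$, the degree distribution is a power law with the predicted exponent $1+1/\beta$, and the maximal degree grows like $n^\beta$. At $\alpha=1$ the degree distribution is geometric. For $\alpha>1$ its tail is $\exp(-(\alpha-1)k\log k+O(k))$, which is thinner than the predicted exponential. The method also covers general aging kernels and nonlinear attachment functions. It gives the local limit of preferential attachment with limited memory, a model proposed as an open problem by Angel, Bhamidi, Donderwinkel, Maitra and Sakanaveeti. The proof lets edges reproduce, as in the analysis of self-reinforced preferential attachment, and dominates the error in the total weight by a subcritical branching process.

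## 1. Introduction

Models of growing networks explain heavy-tailed degrees through a local rule: newcomers prefer vertices that already have many links [4]. When the weight of a vertex depends only on its degree, the resulting trees are well understood, because they embed in continuous-time branching processes [17]. In such trees a vertex keeps its weight as it grows old. In citation networks, by contrast, attention moves on to recent papers.

The classical model of this effect is due to Dorogovtsev and Mendes [9], who multiply the degree of a vertex by its age to the power $-\alpha$. They replaced degrees by their means, assumed a scaling form, and ran simulations. For $\alpha<1$ they predicted degree growth $n^\beta$ and a degree distribution decaying like $k^{-1-1/\beta}$, where $\beta$ solves a transcendental equation. For $\alpha>1$ they predicted exponential decay. To our knowledge, even the existence of a limiting degree distribution has remained unproved for $\alpha\ne0$.

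In a second model, due to Angel et al. [2], a newcomer sees only a window of recent vertices. They analysed uniform attachment within the window and left preferential attachment open [2, Section 3.3(a)].

The two problems share one obstacle. Age is measured by the number of later arrivals, so the branching-process embedding is not available. The total weight is random, depends on the whole history, and feeds back into every attachment probability.

We remove this obstacle with an idea from the study of self-reinforced trees by Bhamidi, van der Hofstad, den Hollander and Ray [5], which goes back to [3]: a vertex whose degree has memory can be viewed as a population of *edges that reproduce*. In those papers the total weight is deterministic, and the edge process describes the limiting degrees. Here we use it to follow how an error in the total weight propagates.

### 1.1. Network evolution with aging

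Fix an *attachment function* $f\colon\mathbb N\to(0,\infty)$ and an *aging kernel*, that is, a probability vector $a_n$ on $[n]$ for each $n\ge1$. The tree $\mathcal T_1$ is the single vertex $1$. Let $d(v,n)$ be one plus the number of children of $v$ in $\mathcal T_n$. This is the graph degree unless $v=1$. Given $\mathcal T_n$, vertex $n+1$ becomes a child of $v$, written $n+1\sim v$, with probability
$$
\pi_n(v)=\frac{a_n(v)f(d(v,n))}{Z_n},\qquad Z_n=\sum_{w=1}^n a_n(w)f(d(w,n)). \tag{1.1}
$$
The two main families of kernels are the following.

- *Power-law aging:* $a_n(v)=(n+1-v)^{-\alpha}/G_n$, where $G_n=\sum_{j\le n}j^{-\alpha}$ and $\alpha\in\mathbb R$.
- *Limited memory:* $a_n$ is uniform on $\{v\in[n]:v\ge j(n)\}$, where $j(n)=\lfloor\theta n\rfloor$ or $j(n)=n-\lfloor n^\sigma\rfloor$, with $\theta,\sigma\in(0,1)$.

The function $f$ is either *affine*, $f(k)=k+\delta$ with $\delta>-1$, or satisfies
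$$
0\le f(k+1)-f(k)\le f(1),\qquad k\ge1. \tag{1.2}
$$
Condition (1.2) holds for $k+\delta$ with $\delta\ge0$, and for $k^q$ with $0\le q\le1$. We write $L=\sup_k(f(k+1)-f(k))$. In all cases $Z_n\ge f(1)$. The model of [9] is power-law aging with $f(k)=k$.

### 1.2. Main contributions of this paper

We determine the local limit and the degree tail of the Dorogovtsev–Mendes model for every $\alpha$, and the growth of its hubs for $\alpha<1$. This confirms the predicted exponents for $\alpha<1$ and corrects the predicted tail for $\alpha>1$. We also find the local limit of preferential attachment in both regimes of [2].

The main technical step is a stability estimate for $Z_n$. Its error solves an exact linear equation whose kernel is the intensity of an edge branching process. Treating positive and negative errors separately turns this equation into a contraction.

### 1.3. Outline

Section 2 constructs the limit and states the results. Section 3 recalls local convergence and collects preliminary estimates. Section 4 introduces the edge branching process and proves that $Z_n$ converges. Section 5 proves the theorems.

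## 2. Results

### 2.1. A branching process driven by exposure

The *exposure* of $v$ up to time $n$ is $S_n(v)=\sum_{k=v}^{n-1}a_k(v)$. Let $V_n$ have law $a_n$, and let $U$ be uniform on $(0,1)$.

**Definition 2.1 (Regular kernel).** A kernel is *regular*, with continuous nonincreasing *profile* $\Lambda\colon(0,1)\to[0,\infty)$, if:

- (A0) $a_n^*:=\max_v a_n(v)\to0$;
- (A1) $S_n(\lceil xn\rceil)\to\Lambda(x)$ uniformly on compact subsets of $(0,1)$;
- (A2) $S_n(V_n)$ converges in law to a variable $S$ with density $s\mapsto\mathbb P(\Lambda(U)>s)$ on $(0,\infty)$.

**Lemma 2.2 (Examples).** *The following kernels are regular.*

| Kernel | Profile $\Lambda(x)$ |
|---|---|
| power law, $\alpha<1$ | $(1-\alpha)\int_x^1 y^{-1}(1-y)^{-\alpha}\,dy$ |
| $j(n)=\lfloor\theta n\rfloor$ | $(1-\theta)^{-1}\log\big(1/(x\vee\theta)\big)$ |
| power law with $\alpha=1$, or $j(n)=n-\lfloor n^\sigma\rfloor$ | $1$ |

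We work in two settings.

- **(I)** The kernel is regular, each $a_n(v)$ is nondecreasing in $v$, and $f$ satisfies (1.2).
- **(II)** Aging is power-law with $\alpha<1$, and $f(k)=k+\delta$ with $\delta>-1$.

Setting (I) contains both limited-memory kernels and power-law aging with $0\le\alpha\le1$. Let $\xi$ be a pure birth process, independent of $U$ and $S$, that starts at $0$ and jumps from $i$ to $i+1$ at rate $f(i+1)$.

**Lemma 2.3 (The constant $u$).** *In both settings there is a unique $u>0$ with*
$$
\mathbb E\,\xi(u\Lambda(U))=1. \tag{2.1}
$$
*In setting (I), $uf(1)\le1$ and $uL<1$. In setting (II), $\beta:=(1-\alpha)u$ lies in $(0,1)$.*

In setting (II), equation (2.1) reads
$$
\int_0^1\kappa(x)\,dx=\frac{2+\delta}{1+\delta},\qquad \kappa(x):=e^{u\Lambda(x)}=\exp\Big(\beta\int_x^1\frac{dy}{y(1-y)^\alpha}\Big). \tag{2.2}
$$
For $\delta=0$ this is the equation for $\beta$ derived heuristically in [9].

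**Definition 2.4 (Limiting branching process).** In the continuous-time branching process $\mathrm{BP}$, each individual has $\xi(u\Lambda(e^{-t}))$ children by age $t>0$, using its own independent copy of $\xi$. Of these, $\xi(u\Lambda(1-))$ are born at age $0$. Let $\varpi$ be the law of the genealogical tree of $\mathrm{BP}$ at an independent rate-one exponential time.

This tree is almost surely finite. Indeed, (2.1) says that the offspring intensity $\nu$ satisfies $\int e^{-t}\nu(dt)=1$. If $\nu$ is concentrated at $0$, the tree is a nondegenerate critical Galton–Watson tree. Otherwise $\rho=\int e^{-2t}\nu(dt)<1$, and the mean population at time $t$ is at most $e^{2t}/(1-\rho)$.

### 2.2. Main results

Let $N_k(n)$ be the number of vertices $v$ with $d(v,n)=k$. Local convergence and sin-trees are defined in Section 3.1.

**Theorem 2.5 (Local limit).** *In settings (I) and (II), $Z_n\to1/u$ in probability, and $\mathcal T_n$ converges locally in probability to the sin-tree with fringe distribution $\varpi$. In particular,*
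$$
N_k(n)/n\xrightarrow{\ \mathbb P\ }p(k):=\mathbb P\big(1+\xi(u\Lambda(U))=k\big).
$$

**Corollary 2.6 (Limited memory).** *Theorem 2.5 applies to both limited-memory kernels and every $f$ satisfying (1.2). For $j(n)=n-\lfloor n^\sigma\rfloor$, $\varpi$ is the critical Galton–Watson law with offspring $\xi(u)$, whatever the value of $\sigma$. For $f(k)=k$ this gives $p(k)=2^{-k}$.*

The corollary is immediate from Lemma 2.2. For $\alpha>1$ a newcomer attaches to a vertex of bounded age with high probability, and the limit has a different form.

**Theorem 2.7 (Local limit for strong aging).** *Take power-law aging with $\alpha>1$, and assume (1.2). There is a stationary $\mathbb N$-valued sequence $(Y_k^\infty)_{k\in\mathbb Z}$ such that $\mathcal T_n$ converges locally in probability to the component of $0$ in the graph on $\mathbb Z$ with edges $\{k,k-Y^\infty_k\}$. In particular, $N_k(n)/n$ converges in probability to a probability mass function $p(k)$.*

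For $\alpha<1$, put $c_\alpha=\int_0^1((1-y)^{-\alpha}-1)\,dy/y$.

**Theorem 2.8 (Degree tails).** *Take power-law aging and $f(k)=k+\delta$.*

*(a) If $\alpha<1$ and $\delta>-1$, then as $k\to\infty$,*
$$
p(k)\sim\frac{e^{c_\alpha}\,\Gamma(1+\delta+1/\beta)}{\beta\,\Gamma(1+\delta)}\;k^{-1-1/\beta}.
$$
*The exponent $\beta$ is strictly decreasing in $\alpha$ and tends to $1$ as $\alpha\to-\infty$. As $\alpha\uparrow1$, $\beta\sim(1-\alpha)\log\frac{2+\delta}{1+\delta}$.*

*(b) If $\alpha=1$ and $\delta\ge0$, then for $k\ge0$,*
$$
p(k+1)=\frac{\Gamma(k+1+\delta)}{k!\,\Gamma(1+\delta)}\Big(\frac{1+\delta}{2+\delta}\Big)^{1+\delta}(2+\delta)^{-k}.
$$

*(c) If $\alpha>1$ and $\delta\ge0$, then $\sum_{l\ge k}p(l)=\exp\big(-(\alpha-1)k\log k+O(k)\big)$.*

**Theorem 2.9 (Degree growth).** *In setting (II) there are random variables $\zeta_v\in(0,\infty)$ such that, almost surely,*
$$
n^{-\beta}d(v,n)\to\zeta_v\ \text{ for every }v,\qquad n^{-\beta}\max_{v\le n}d(v,n)\to\max_v\zeta_v<\infty .
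$$

### 2.3. Intuition for the limit

Suppose that $Z_k\approx1/u$. Then $v$ gains a child at step $k$ with probability close to $ua_k(v)f(d(v,k))$, so it has about $\xi(uS_n(v))$ children at time $n$. A uniform vertex has $v/n\approx U$ and one child on average. This gives (2.1).

The difficulty is stability. An excess of weight now causes a shortage later, and such delayed feedback could oscillate. Under (1.2) with a monotone kernel, the combined response to all earlier errors is at most $uL/(1-uL)$. This bound already equals $1$ for the Barabási–Albert tree, so taking absolute values gives no contraction.

We therefore record surplus and shortage separately. Feedback adds only to the smaller of the two, and does not raise it above the larger. Their maximum contracts with factor $uL<1$.

### 2.4. Discussion

The model of [9] has been extended in the physics literature, for example in [12, 16]. The closest rigorous work is [10], where age is measured by the clock of a continuous-time branching process, so that vertices reproduce independently by construction. Trees with age-dependent weights and no degree dependence are studied in [2, 7], and weights built from fitness and recency in [15]. Theorem 2.5 recovers the limited-memory local limits of [2] when $f\equiv1$. When $\alpha=0$, it recovers the limit of [17] for our class of functions $f$. A random normalization also arises in models with fitness, where it is controlled by a bootstrap argument [6].

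Theorem 2.8 departs from [9] in two places. The tail is exponential at $\alpha=1$, but decays factorially for $\alpha>1$. Also, equation (13) in the arXiv version of [9] gives $\beta\approx0.8065(1-\alpha)$ near $\alpha=1$, whereas the correct constant is $\log2$.

Besides [3, 5], we borrow several classical ideas. Reproducing edges are a form of the cluster representation of self-exciting processes [13]. The stability of Volterra equations with monotone kernels [11] lies behind Proposition 4.4. Section 5.2 uses Dobrushin's contraction method [8], and Section 5.4 uses Móri's martingales [14].

We do not treat $\delta<0$ together with $\alpha\ge1$, superlinear $f$, or several edges per vertex. Nor do we study distances, and hence the chain-like global shape discussed in [9].

## 3. Local convergence and preliminaries

Constants $C,c,\eta>0$ may change from line to line. We write $x^\pm$ for the positive and negative parts of $x$.

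### 3.1. Fringe trees and sin-trees

We say that $\mathcal T_n$ *converges locally in probability* to a random rooted tree $\mathcal T_\infty$ if the following holds for every $r$ and every finite rooted tree $\mathbf t$. The fraction of vertices whose $r$-ball is isomorphic to $\mathbf t$ converges in probability to the probability that the $r$-ball at the root of $\mathcal T_\infty$ is isomorphic to $\mathbf t$. A *sin-tree* is a locally finite rooted tree with exactly one infinite path from its root.

The *fringe* $\mathcal T_n(v)$ is the subtree formed by $v$ and its descendants. Let $\mathcal N_n(\mathbf t)$ count the vertices with fringe $\mathbf t$. Let $Q(\mathbf s,\mathbf t)$ count the children of the root of $\mathbf s$ with fringe $\mathbf t$. The next lemma is due to Aldous [1].

**Lemma 3.1 (From fringes to local limits).** *Let $\varpi$ be a probability measure on finite rooted trees under which the root has one child on average. Suppose that $\mathcal N_n(\mathbf t)/n\to\varpi(\mathbf t)$ in probability for all $\mathbf t$. Then $\mathcal T_n$ converges locally in probability to a sin-tree. In this tree the fringes of the root and its first $r$ ancestors are $\mathbf t_0,\dots,\mathbf t_r$ with probability $\varpi(\mathbf t_r)\prod_{i=1}^rQ(\mathbf t_i,\mathbf t_{i-1})$.*

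*Proof.* Since $\sum_{\mathbf s}\mathcal N_n(\mathbf s)Q(\mathbf s,\mathbf t)\le\mathcal N_n(\mathbf t)$, we have $\varpi Q\le\varpi$. Both measures have mass one, so they are equal. The stated weights therefore form a consistent family of probability distributions. Exactly $\mathcal N_n(\mathbf t_r)\prod_iQ(\mathbf t_i,\mathbf t_{i-1})$ vertices have fringe sequence $\mathbf t_0,\dots,\mathbf t_r$, and this sequence determines the $r$-ball. ∎

### 3.2. Three estimates

Write $\nabla h(d)=h(d+1)-h(d)$ and $\mathcal Ah=f\,\nabla h$. Thus $\mathcal A$ is the generator of $1+\xi$.

**Lemma 3.2 (Small steps).** *Consider a sequence of chains that start at $1$ and, at step $j$, jump from $d$ to $d+1$ with probability $1\wedge\gamma_jf(d)$. Suppose that $\max_j\gamma_j\to0$. Choose finitely many times at which the partial sums of $(\gamma_j)$ converge to $s_1,\dots,s_r$. The states at these times converge jointly in law to $(1+\xi(s_i))_{i\le r}$.*

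*Proof.* Stop the chain at a fixed level. Then $\mathcal A$ is a finite matrix, and $\prod_j(I+\gamma_j\mathcal A)\to e^{s\mathcal A}$ when $\sum_j\gamma_j\to s$. The level is arbitrary, and $\xi$ does not explode because $f$ grows at most linearly. ∎

**Lemma 3.3 (Renewal inequality).** *Let $x_n,y_n,J(n,k)\ge0$ be finite, with*
$$
x_n\le y_n+\sum_{k<n}J(n,k)x_k,\qquad \rho:=\limsup_n\sum_{k<n}J(n,k)<1 .
$$
*If $(y_n)$ is bounded, so is $(x_n)$. If $y_n\to0$ and $J(n,k)\to0$ for each fixed $k$, then $x_n\to0$.*

*Proof.* Boundedness follows by induction from an index beyond which the row sums are at most $(1+\rho)/2$. In the second case we then get $\limsup x_n\le\rho\limsup x_n$. ∎

**Lemma 3.4 (Power-law exposure).** *Let $\alpha<1$, $\eta_0=1\wedge(1-\alpha)$ and $\Lambda(1)=0$. Uniformly in $v\le n$, and for each fixed $\eta>0$,*
$$
a_n(v)=(1-\alpha)\,n^{\alpha-1}(n+1-v)^{-\alpha}\big(1+O(n^{-\eta_0})\big),\qquad a_n^*=O(n^{-\eta_0}), \tag{3.1}
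$$
$$
\sum_{k\ge v}k^{-\eta}a_k(v)=O(v^{-\eta}),\qquad S_n(v)=\Lambda(v/n)+O(v^{-\eta_0}). \tag{3.2}
$$

*Proof.* Comparing $G_n$ with an integral gives (3.1). Hence $\sum_{k=v}^{2v}a_k(v)=O(1)$, and $a_k(v)=O(1/k)$ for $k>2v$. This proves the first part of (3.2).

Put $\phi(t)=t^{\alpha-1}(t-v)^{-\alpha}$. By the bounds just proved,
$$
S_n(v)=(1-\alpha)\sum_{k=v}^{n-1}\phi(k+1)+O(v^{-\eta_0}).
$$
Substituting $y=v/t$ gives $(1-\alpha)\int_v^n\phi=\Lambda(v/n)$. For $\alpha\ge0$, $\phi$ is decreasing, so the sum and the integral differ by at most $\int_v^{v+1}\phi=O(v^{\alpha-1})$. For $\alpha<0$, $\phi$ is unimodal and at most $1/v$, so they differ by $O(1/v)$. ∎

### 3.3. Proofs of Lemmas 2.2 and 2.3

*Proof of Lemma 2.2.* Condition (A0) is clear in all cases. For $\alpha<1$, (A1) follows from (3.2). For $j(n)=\lfloor\theta n\rfloor$, $S_n(v)$ is a Riemann sum for $(1-\theta)^{-1}\int_v^{n\wedge(v/\theta)}dt/t$, which gives (A1). In both cases $V_n/n$ converges in law to a variable $X$ with density $-x\Lambda'(x)$. Hence $S=\Lambda(X)$. Wherever $\Lambda'(x)<0$, its density at $s=\Lambda(x)$ is $x=\mathbb P(\Lambda(U)>s)$. This is (A2).

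For $\alpha=1$ we have $G_{n-v}/G_n\le S_n(v)\le G_{n-v}/G_v$ and $G_n\sim\log n$. Moreover $V_n/n\to1$ in probability, and $G_{n-V_n}/G_n$ is asymptotically uniform on $(0,1)$.

For $j(n)=n-\lfloor n^\sigma\rfloor$ we have $S_n(v)=1\wedge\frac{n-v}{v^\sigma}+o(1)$ as $v\to\infty$, and $(n-V_n)/n^\sigma$ is asymptotically uniform. In these last two cases (A1) and (A2) follow with $\Lambda\equiv1$. ∎

*Proof of Lemma 2.3.* Let $F(s)=\mathbb Ef(1+\xi(s))$. Then $\mathbb E\xi(s)=\int_0^sF$ and $f(1)\le F(s)\le f(1)e^{Ls}$. By (A2),
$$
\mu(u):=\mathbb E\,\xi(u\Lambda(U))=u\,\mathbb EF(uS). \tag{3.3}
$$
The function $\mu$ is strictly increasing where it is finite, which gives uniqueness.

Consider setting (I). If $L=0$, then $u=1/f(1)$, so assume $L>0$. For $0<\lambda<1$ put
$$
\Pi_n(v)=\prod_{k=v}^{n-1}(1+\lambda a_k(v)),\qquad R_n=\mathbb E\,\Pi_n(V_n).
$$
Since $a_n(v)\le a_n(k)$ for $v\le k$,
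$$
R_n=1+\lambda\sum_{k<n}\sum_{v\le k}a_n(v)a_k(v)\Pi_k(v)\le1+\lambda\sum_{k<n}a_n(k)R_k .
$$
By induction,
$$
R_n\le1/(1-\lambda). \tag{3.4}
$$
By (A0), $V_n\to\infty$ in probability, so $\Pi_n(V_n)$ converges in law to $e^{\lambda S}$. Fatou's lemma gives $\mathbb Ee^{\lambda S}<\infty$. Thus $\mu$ is finite and continuous on $[0,1/L)$. As $f$ is not constant, $F(s)>f(1)$ for $s>0$, so $\lim_{u\uparrow1/L}\mu(u)>f(1)/L\ge1$. Hence (2.1) has a root $u<1/L$, and $uf(1)\le\mu(u)=1$.

In setting (II), $\mu(u)=(1+\delta)(\mathbb Ee^{u\Lambda(U)}-1)$, and
$$
\Lambda(x)=(1-\alpha)\big(\log(1/x)+c_\alpha+o(1)\big),\qquad x\downarrow0. \tag{3.5}
$$
So $\mu$ increases continuously from $0$ to $\infty$ on $[0,1/(1-\alpha))$. ∎

## 4. The edge branching process and the total weight

Throughout this section we work in setting (I) or (II).

### 4.1. Edges reproduce

Replacing $Z_j$ by $1/u$ in (1.1) gives the *free* degree chain of $v$. Its transition operators are
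$$
P^v_{k,n}=\prod_{j=k}^{n-1}\big(I+ua_j(v)\mathcal A\big).
$$
For $v\le k<n$ define the $\mathcal T_k$-measurable quantity
$$
\psi_v(k,n)=u\,a_n(v)\,\big(\nabla P^v_{k+1,n}f\big)(d(v,k)).
$$
For affine $f$ we have $\mathcal Af=f$, and therefore
$$
\psi_v(k,n)=u\,a_n(v)\prod_{j=k+1}^{n-1}(1+ua_j(v)). \tag{4.1}
$$
To interpret (4.1), let each edge at $v$ produce a mean number $ua_j(v)$ of new edges at step $j$. Then $\psi_v(k,n)$ is the mean number of births at step $n$ in the family of one edge created at step $k$. For general $f$, the renewal equation of this branching process survives as an inequality. Put
$$
J(n,k)=uL\max_{v\le k}a_n(v).
$$

**Lemma 4.1 (Branching inequality).** *For $v\le k<n$,*
$$
0\le\psi_v(k,n)\le J(n,k)+\sum_{j=k+1}^{n-1}J(n,j)\,\psi_v(k,j). \tag{4.2}
$$

*Proof.* It suffices to show that
$$
0\le\psi_v(k,n)\le uL\,a_n(v)\Big(1+\sum_{j=k+1}^{n-1}\psi_v(k,j)\Big). \tag{4.3}
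$$
In setting (II) this follows from (4.1), with equality on the right.

In setting (I), for $d\le j+1-v$,
$$
ua_j(v)f(d)\le uf(1)\,(j+1-v)\,a_j(v)\le1,
$$
by (1.2), the monotonicity of $a_j$ and Lemma 2.3. So the free chain has valid transition probabilities on its reachable states. We also have
$$
\nabla(h+\gamma\mathcal Ah)(d)=(1-\gamma f(d))\nabla h(d)+\gamma f(d+1)\nabla h(d+1).
$$
Backward induction on $j$ now shows that $\nabla P^v_{j,n}h(d)\ge0$ whenever $h$ is nondecreasing and $d\le j-v$.

Apply this with $j=k+1$ and $d=d(v,k)$, both to $h=f$ and to $h=L\,\mathrm{id}-f$. This gives $0\le\nabla P^v_{k+1,n}f(d)\le L\,\nabla P^v_{k+1,n}\mathrm{id}(d)$. Finally, $\mathcal A\,\mathrm{id}=f$, so
$$
P^v_{k+1,n}\mathrm{id}=\mathrm{id}+\sum_{j=k+1}^{n-1}ua_j(v)P^v_{k+1,j}f .
$$
Taking gradients proves (4.3). ∎

### 4.2. An equation for the error

Let $\varepsilon_n=uZ_n-1$, and define
$$
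K(n,k)=\sum_{v\le k}\pi_k(v)\psi_v(k,n),\qquad b_n=u\sum_{v\le n}a_n(v)\,(P^v_{v,n}f)(1)-1,
$$
$$
M_n=\sum_{k<n}\sum_{v\le k}\psi_v(k,n)\big(\mathbf 1\{k+1\sim v\}-\pi_k(v)\big),\qquad r_n=b_n+M_n .
$$
For fixed $n$, $M_n$ is a sum of martingale differences. The $k$th difference has absolute value at most $\max_v\psi_v(k,n)$.

**Proposition 4.2 (Error equation).** *We have*
$$
\varepsilon_n=r_n-\sum_{k<n}K(n,k)\,\varepsilon_k. \tag{4.4}
$$
*Put $X_n^\pm=\sum_{k<n}K(n,k)\varepsilon_k^\pm$ and $W_n=|r_n|+\max(X_n^+,X_n^-)$. Then*
$$
|\varepsilon_n|\le W_n\le|r_n|+\sum_{k<n}J(n,k)W_k. \tag{4.5}
$$

*Proof.* Note that $ua_k(v)f(d(v,k))=(1+\varepsilon_k)\pi_k(v)$. Therefore
$$
\begin{aligned}
&(P^v_{k+1,n}f)(d(v,k+1))-(P^v_{k,n}f)(d(v,k))\\
&\qquad=(\nabla P^v_{k+1,n}f)(d(v,k))\,\big[\mathbf 1\{k+1\sim v\}-\pi_k(v)-\varepsilon_k\pi_k(v)\big].
\end{aligned}
$$
Summed over $k=v,\dots,n-1$, the left side gives $f(d(v,n))-(P^v_{v,n}f)(1)$. Multiplying by $ua_n(v)$ and summing over $v$ yields (4.4). Thus $\varepsilon_n=r_n+X_n^--X_n^+$, and $|\varepsilon_n|\le W_n$.

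Averaging (4.2) against $\pi_k$ gives
$$
K(n,k)\le J(n,k)+\sum_{k<j<n}J(n,j)K(j,k).
$$
Multiply by $\varepsilon_k^\pm$ and sum over $k$ to get
$$
X_n^\pm\le\sum_{j<n}J(n,j)\big(\varepsilon_j^\pm+X_j^\pm\big).
$$
The sign in (4.4) now enters:
$$
\varepsilon_j^\pm+X_j^\pm\le|r_j|+(X_j^\mp-X_j^\pm)^++X_j^\pm=W_j .
$$
This proves (4.5). ∎

### 4.3. Convergence of the total weight

**Proposition 4.3 (Monotone kernels).** *In setting (I), $\mathbb E|\varepsilon_n|\to0$.*

*Proof.* We may assume $L>0$. Here $J(n,k)=uL\,a_n(k)$. Its row sums are at most $uL<1$, and its entries tend to zero. By (4.5) and Lemma 3.3, it suffices to show that $b_n\to0$ and $\mathbb EM_n^2\to0$.

Let $D_n$ be the state at time $n$ of the free chain of the random vertex $V_n$. Then $b_n+1=u\,\mathbb Ef(D_n)$. By (A0), (A2) and Lemma 3.2, $D_n$ converges in law to $1+\xi(uS)$.

To obtain uniform integrability, put $h(d)=d-1+f(1)/L\ge1$, so that $f\le Lh$. For $q>1$ we have $\mathcal A(h^q)\le Lq2^{q-1}h^q$. Choose $q>1$ with $\lambda:=uLq2^{q-1}<1$. By (3.4),
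$$
\mathbb Eh(D_n)^q\le h(1)^qR_n\le h(1)^q/(1-\lambda).
$$
Hence $b_n+1\to u\,\mathbb EF(uS)$, which equals $1$ by (3.3).

Next define the deterministic array
$$
H(n,k)=J(n,k)+\sum_{k<j<n}J(n,j)H(j,k).
$$
By (4.2) and induction, $\psi_v(k,n)\le H(n,k)$. Summing or maximizing over $k$ gives
$$
\sum_kH(n,k)=\sum_{j<n}J(n,j)\Big(1+\sum_kH(j,k)\Big),\qquad
\max_kH(n,k)\le uLa_n^*+\sum_{j<n}J(n,j)\max_kH(j,k).
$$
By Lemma 3.3, the sums are bounded and the maxima tend to zero. Thus $\mathbb EM_n^2\le\sum_kH(n,k)^2\to0$. ∎

**Proposition 4.4 (Polynomial rate).** *In setting (II) there is $\eta>0$ such that $\varepsilon_n=O(n^{-\eta})$ almost surely.*

*Proof.* The proof has three steps.

**1. The source term.** Put $\omega=\max(\alpha,\beta)<1$. By (3.5), $\kappa(x)\asymp x^{-\beta}$ on $(0,1]$. Lemma 3.4 gives $\sum_{k\ge v}a_k(v)^2=O(v^{-\eta_0})$, and hence
$$
\prod_{k=v}^{n-1}(1+ua_k(v))=\kappa(v/n)\exp\big(O(v^{-\eta_0})\big). \tag{4.6}
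$$
So $b_n+1$ is an approximate Riemann sum for $(1+\delta)\beta\int_0^1\Phi$, where $\Phi(x)=(1-x)^{-\alpha}\kappa(x)$. This limit equals $1$ by (3.3).

With $y=x\wedge(1-x)$ we have $\Phi\le Cy^{-\omega}$ and $|\Phi'/\Phi|\le C/y$. The indices $v$ within $\sqrt n$ of $1$ or $n$ contribute $O(n^{-(1-\omega)/2})$, as do the corresponding parts of the integral. The other terms have relative error $O(n^{-\eta_0/2})$. Thus $b_n=O(n^{-\eta})$.

By (3.1), (4.1) and (4.6),
$$
\psi_v(k,n)\le\bar K(n,k):=\frac Cn\Big(\frac kn\Big)^{-\beta}\Big(1-\frac kn\Big)^{-\alpha^+}.
$$
The rows of $\bar K$ have bounded sums, and their entries are $O(n^{\omega-1})$. Azuma's inequality and the Borel–Cantelli lemma give $M_n=O(n^{-(1-\omega)/3})$ almost surely. Hence $r_n=O(n^{-\eta})$ almost surely. The rest of the argument is pathwise.

**2. The case $\alpha\le0$.** Here $J(n,k)=ua_n(1)\sim\beta/n$. For small $\eta$,
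$$
\sum_{k<n}J(n,k)(n/k)^\eta\to\beta/(1-\eta)<1 .
$$
By (4.5) and Lemma 3.3, $n^\eta W_n$ is bounded.

**3. The case $0<\alpha<1$.** We first show that $K(n,k)$ decreases in $n$. Let $j=n+1-v$ and $y=n^{\alpha-1}j^{-\alpha}\ge1/n$. Hölder's inequality gives $(1+1/n)^{1-\alpha}(1+1/j)^\alpha\ge1+y$. Also, $G_{n+1}/G_n=(1+1/n)^{1-\alpha}(1+o(1/n))$. Fix $\beta'\in(\beta,1)$. For large $n$ we have $ua_n(v)\le\beta'y$, so
$$
\frac{\psi_v(k,n+1)}{\psi_v(k,n)}=\frac{G_n}{G_{n+1}}\,\frac{1+ua_n(v)}{(1+1/j)^\alpha}\le\big(1+o(1/n)\big)\frac{1+\beta'y}{1+y}\le\big(1+o(1/n)\big)\frac{n+\beta'}{n+1}.
$$
Moreover $K(n+1,n)\le ua_{n+1}^*\to0$. So there are $c>0$ and $n_0$ such that, for $n\ge n_0$ and $k<n$,
$$
K(n+1,k)\le(1-c/n)K(n,k),\qquad K(n+1,n)\le1-c/n. \tag{4.7}
$$

Choose $\lambda>1$ so close to $1$ that $\sum_{n/\lambda\le k<n}\bar K(n,k)\le1/2$ for all $n$. Let $B_i=[\lambda^i,\lambda^{i+1})\cap\mathbb N$, and let $\bar r_i=\max_{B_i}|r_n|$, taken to be $0$ if $B_i$ is empty. Let $\varepsilon^{(i)}$ solve (4.4) with the same $K$ and with source $r\mathbf 1_{B_i}$. By linearity, $\varepsilon=\sum_i\varepsilon^{(i)}$.

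The sequence $\varepsilon^{(i)}$ vanishes before $B_i$. By the choice of $\lambda$, it is bounded by $2\bar r_i$ on $B_i$. Form $X_n^\pm$ from $\varepsilon^{(i)}$, and put $X_n=\max(X_n^+,X_n^-)$. The row sums of $\bar K$ are bounded, so $X_n\le C\bar r_i$ up to and including the first $n\ge n_0$ beyond $B_i$. From then on $\varepsilon_n^{(i)}=X_n^--X_n^+$, and (4.7) gives
$$
X_{n+1}^\pm\le(1-c/n)\big(X_n^\pm+(\varepsilon_n^{(i)})^\pm\big)=(1-c/n)X_n .
$$
Hence $|\varepsilon_n^{(i)}|\le C\bar r_i(\lambda^i/n)^c$ for all $n\ge\lambda^i$. Since $\bar r_i=O(\lambda^{-i\eta})$, summing over $i$ gives $\varepsilon_n=O(n^{-(\eta\wedge c)/2})$. ∎

## 5. Proofs

### 5.1. Local convergence: proof of Theorem 2.5

Propositions 4.3 and 4.4 show that $Z_n\to1/u$ in probability. Since $Z_n\ge f(1)$, also $\mathbb E|Z_n^{-1}-u|\to0$.

The *free process* started from $v$ is a branching process with labelled individuals. At step $k\ge w$, an individual with label $w$ and $d-1$ children produces a child labelled $k+1$ with probability $1\wedge ua_k(w)f(d)$, independently of all others. Let $\hat{\mathcal T}_n(v)$ be its tree at time $n$.

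**1. The free process converges.** We claim that, whenever $v_n/n\to x\in(0,1)$,
$$
\mathbb P\big(\hat{\mathcal T}_n(v_n)\simeq\mathbf t\big)\to\mathbb P\big(\mathrm{BP}(\log(1/x))\simeq\mathbf t\big). \tag{5.1}
$$
By (A1) and Lemma 3.2, the numbers of children of $v_n$ with label at most $yn$ converge in law to $\xi(u\Lambda(x/y))$, jointly over finitely many $y\in(x,1]$. So the labels of the children, divided by $n$, converge in law to the image of the offspring process of $\mathrm{BP}$ under $t\mapsto xe^t$, restricted to $[x,1]$. The limit has no point at $1$, because $\Lambda$ is continuous at $x$.

Given these labels, the subtrees of the children are independent free processes. Use Skorokhod's representation to make the rescaled labels converge almost surely. Then (5.1) follows by induction on the height of $\mathbf t$. Since $\log(1/U)$ is exponential with rate one, the free tree of a uniform vertex converges in law to $\varpi$.

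**2. Comparison with the tree.** Let $v,v'$ be uniform on $[n]$, independent of each other and of the tree. We may discard the event $v=v'$. Fix $\mathbf t,\mathbf t'$ and put $m=|\mathbf t|+|\mathbf t'|$. Let $A_k$ be the set of vertices of $\mathcal T_k$ that equal or descend from $v$ or $v'$. We couple the labelled fringes of $v,v'$ step by step with two independent free processes, and stop once $|A_k|>m$.

Suppose that they agree at time $k$ and that $|A_k|\le m$. In the tree, at most one $w\in A_k$ gains a child, and $w$ does so with probability $\pi_k(w)$. In the free processes, the $w\in A_k$ gain children independently, with probabilities $1\wedge q(w)$, where $q(w)=ua_k(w)f(d(w,k))$. The total variation distance between these two steps is at most
$$
\sum_{w\in A_k}|\pi_k(w)-q(w)|+\Big(\sum_{w\in A_k}q(w)\Big)^2\le C\big(|Z_k^{-1}-u|+a_k^*\big)\sum_{w\in A_k}a_k(w),
$$
where $C$ depends on $m$. We also declare failure if $v\vee v'$ attaches to $A_k$ before we stop. By (A0), this has probability $o(1)$.

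If $w\in A_k$ and $|A_k|\le m$, then $v$ or $v'$ is among $w$ and its first $m-1$ ancestors. Given $\mathcal T_k$, this has probability at most $2m/n$. Since $\sum_wa_k(w)=1$, the coupling fails with probability at most
$$
\frac Cn\sum_{k<n}\big(\mathbb E|Z_k^{-1}-u|+a_k^*\big)+o(1)\to0 .
$$
If we stop without failure, neither pair of trees can end as $(\mathbf t,\mathbf t')$. Therefore
$$
\mathbb P\big(\mathcal T_n(v)\simeq\mathbf t,\ \mathcal T_n(v')\simeq\mathbf t'\big)\to\varpi(\mathbf t)\varpi(\mathbf t').
$$

**3. Conclusion.** As $\varpi$ is a probability measure, the marginals converge too. So the first two moments of $\mathcal N_n(\mathbf t)/n$ tend to $\varpi(\mathbf t)$ and $\varpi(\mathbf t)^2$. By (2.1), the root has one child on average under $\varpi$. Lemma 3.1 completes the proof. ∎

### 5.2. Strong aging: proof of Theorem 2.7

Write $g(j)=j^{-\alpha}$ and $G_\infty=\sum_jg(j)$. We use the unnormalized weights $w_n(v)=g(n+1-v)f(d(v,n))$. By (1.2), each child $k$ of $v$ adds at most $f(1)g(n+2-k)$ to $w_n(v)$. Hence
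$$
f(1)G_n\le\sum_vw_n(v)\le2f(1)G_\infty. \tag{5.2}
$$

**1. Degree bounds.** We claim that, uniformly in $v$ and $n\ge v+k$,
$$
\mathbb P(d(v,n)>k)=e^{O(k)}\,k^{-\alpha k}\prod_{i=1}^kf(i). \tag{5.3}
$$
For the lower bound, let $v+1,\dots,v+k$ all attach to $v$, and use the upper bound in (5.2).

For the upper bound, the first $k$ children of $v$ are $v+j_1<\dots<v+j_k$ with probability at most $\prod_{i\le k}\big(f(i)g(j_i)/f(1)\big)$. Moreover,
$$
\sum_{j_1<\dots<j_k}\prod_{i\le k} g(j_i)\le k^{-\alpha k}\prod_{j\ge1}\big(1+(k/j)^\alpha\big)\le k^{-\alpha k}\exp\Big(k\int_0^\infty\log(1+t^{-\alpha})\,dt\Big).
$$
This proves (5.3). Since $f(i)\le if(1)$, it follows that $\sup_{v,n}\mathbb E\,d(v,n)^2<\infty$.

**2. Disagreeing edges are subcritical.** Start two copies of the process from arbitrary finite recursive trees, with labels shifted so that the youngest vertex of each is $0$. Attach $1,2,\dots$ in both copies, using a maximal coupling at each step. Let $\Delta_k$ be the probability that $k$ receives different parents.

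Consider weight vectors $w,w'$ with totals $Z\ge Z'$, where absent vertices have weight zero. Their normalizations are at total variation distance
$$
\sum_v\Big(\frac{w(v)}Z-\frac{w'(v)}{Z'}\Big)^+\le\frac1Z\sum_v(w(v)-w'(v))^+ .
$$
At time $n$, excess weight in either copy comes from the initial vertices and edges, or from edges on which the copies disagree. So the last sum is at most
$$
f(1)\Big(2\sum_{j>n}g(j)+\sum_{k=1}^ng(n+2-k)\,\mathbf 1\{k\text{ has different parents}\}\Big).
$$
Both totals are at least $f(1)G_{n+1}$. Therefore
$$
\Delta_{n+1}\le\frac1{G_{n+1}}\Big(2\sum_{j>n}g(j)+\sum_{k=1}^ng(n+2-k)\Delta_k\Big).
$$
The row sums are at most $1-1/G_\infty<1$. Let $\bar\Delta$ solve this recursion with equality. Then $\Delta_n\le\bar\Delta_n$ for all initial trees, and $\bar\Delta_n\to0$ by Lemma 3.3.

**3. The stationary limit.** Let $Y_k$ be $k$ minus the label of its parent. Fix $\ell$, and let $m,m'\ge1$. By Step 2, the conditional law of $(Y_{m+n},\dots,Y_{m+n+\ell})$ given $\mathcal T_m$ is within $\sum_{i=0}^\ell\bar\Delta_{n+i}$ in total variation of the law of $(Y_{m'+n},\dots,Y_{m'+n+\ell})$.

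The laws of blocks are thus Cauchy in total variation. Their limits are consistent and shift-invariant, and define $(Y_k^\infty)_{k\in\mathbb Z}$. The same bound shows that covariances between bounded functions of distant blocks tend uniformly to zero. So averages of such functions along the sequence converge in $L^2$ to their stationary means.

The graph with edges $\{k,k-Y_k^\infty\}$ is acyclic. It is locally finite, since $0$ has $\sum_{k\ge1}\mathbb P(Y_k^\infty=k)=1$ children on average.

**4. Removing long edges.** Delete all edges whose endpoints differ by more than $A$. The $r$-ball of a vertex is then a function of a block of bounded length. By Step 3, the truncated forests converge locally in probability to the truncated limit. As $A\to\infty$, the $r$-ball at $0$ in the truncated limit stabilizes almost surely.

Let $B$ be the set of endpoints of deleted edges in $\mathcal T_n$. Then $\mathbb E|B|/n\le2\sup_k\mathbb P(Y_k>A)$, which tends to zero as $A\to\infty$ because the laws of $Y_k$ converge. By Cauchy–Schwarz and Step 1, the $1$-neighbourhood of any random set $B'\subseteq[n]$ has mean size at most $C(n\,\mathbb E|B'|)^{1/2}$. Apply this $r$ times. The expected fraction of $r$-balls changed by the deletion tends to zero as $A\to\infty$, uniformly in $n$. This proves the theorem. ∎

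### 5.3. Degree tails: proof of Theorem 2.8

For affine $f$, $\xi(s)$ is negative binomial:
$$
\mathbb P(\xi(s)=k)=\frac{\Gamma(k+1+\delta)}{k!\,\Gamma(1+\delta)}\,y^{1+\delta}(1-y)^k,\qquad y=e^{-s}. \tag{5.4}
$$

(a) To obtain $p(k+1)$, we average (5.4) over $y=1/\kappa(U)$. At $y=1/\kappa(x)$, this variable has density $x(1-x)^\alpha/(\beta y)$. By (3.5), the density is asymptotic to $\beta^{-1}e^{c_\alpha}y^{1/\beta-1}$ as $y\downarrow0$. Values of $y$ bounded away from zero contribute an exponentially small amount. Thus
$$
p(k+1)\sim\frac{k^\delta e^{c_\alpha}}{\beta\,\Gamma(1+\delta)}\int_0^1y^{\delta+1/\beta}(1-y)^k\,dy,
$$
and evaluating the beta integral gives the stated asymptotics.

The inner integral in (2.2) increases strictly with $\alpha$, so $\beta$ decreases strictly. Replace $\beta$ in (2.2) by a fixed $b<1$. By dominated convergence, the left side tends to $1$ as $\alpha\to-\infty$. Hence $\beta\to1$.

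Finally, writing $1/y=1+(1-y)/y$ in the definition of $\Lambda$ gives
$$
(1-x)^{1-\alpha}\le\Lambda(x)\le1+(1-\alpha)\log(1/x).
$$
So $\mathbb Ee^{s\Lambda(U)}\to e^s$ for each $s>0$ as $\alpha\uparrow1$. By monotonicity in $s$, $u=\beta/(1-\alpha)$ tends to $\log\frac{2+\delta}{1+\delta}$.

(b) Here $\Lambda\equiv1$, and (2.1) gives $e^{-u}=(1+\delta)/(2+\delta)$. Insert this in (5.4).

(c) Average (5.3) over $v\in[n]$, let $n\to\infty$, and use $\prod_{i\le k}(i+\delta)=k^ke^{O(k)}$. ∎

### 5.4. Degree growth: proof of Theorem 2.9

Put $x_v(n)=d(v,n)+\delta$ and $\gamma_k(v)=a_k(v)/Z_k$. At step $k$, $x_v$ increases by one with probability $\gamma_k(v)x_v(k)$.

By Proposition 4.4, (3.2) and the bound $Z_k\ge1+\delta$, almost surely
$$
\sup_v\sum_{k\ge v}\big(|\gamma_k(v)-ua_k(v)|+\gamma_k(v)^2\big)<\infty .
$$
For fixed $v$, (3.1) gives $ua_k(v)=\beta/k+O(k^{-1-\eta_0})$. Together with (3.2) and (3.5), this shows that, almost surely,
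$$
\sum_{k=v}^{n-1}\gamma_k(v)-\beta\log n\ \text{ converges for each }v,\qquad
\sup_{v\le n}\Big(\sum_{k=v}^{n-1}\gamma_k(v)-\beta\log\frac nv\Big)<\infty. \tag{5.5}
$$

**1. Convergence.** For each integer $q\ge1$,
$$
\mathcal M_{v,q}(n)=\frac{x_v(n)(x_v(n)+1)\cdots(x_v(n)+q-1)}{\prod_{k=v}^{n-1}(1+q\gamma_k(v))},\qquad n\ge v,
$$
is a nonnegative martingale whose initial value does not depend on $v$. Take $q=1$ and use (5.5). This shows that $n^{-\beta}x_v(n)$ has a finite limit $\zeta_v$ almost surely.

**2. Positivity.** Since $\sum_k\gamma_k(v)=\infty$, the conditional Borel–Cantelli lemma gives $x_v(n)\to\infty$. On $\{x_v(m)>1\}$ we have $\gamma_k(v)\le1/x_v(k)<1$ for $k\ge m$. On this event,
$$
\Big((x_v(n)-1)\prod_{k=m}^{n-1}(1-\gamma_k(v))\Big)^{-1},\qquad n\ge m,
$$
is a nonnegative martingale, and so is almost surely bounded. By (5.5) the product is $O(n^{-\beta})$. Hence $\zeta_v>0$.

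**3. The maximum.** Fix an integer $q>2/\beta$. Doob's inequality gives $\mathbb P(\sup_n\mathcal M_{v,q}(n)>v^2)\le Cv^{-2}$. By the Borel–Cantelli lemma and (5.5), almost surely
$$
\sup_{n\ge v}n^{-\beta}x_v(n)=O\big(v^{2/q-\beta}\big)\to0\qquad\text{as }v\to\infty .
$$
So $\max_v\zeta_v$ is finite and attained, and the limit in $n$ may be exchanged with the maximum over $v$. ∎
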